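\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lm}{\Lambda^-}
\newcommand{\bdy}{\partial^-\Lambda}

\title{A short proof of metastability\\ for Kawasaki dynamics on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a lattice gas with binding energy $-U$ and activation energy $\Delta\in(U,\frac32U)$ in a finite hexagon of the hexagonal lattice, under Kawasaki dynamics with open boundary. Baldassarri and Jacquier showed that the only metastable state is the empty hexagon and the only stable state is the full one, and they computed the energy barrier between the two. We give a short, self-contained proof of this theorem and of the bound $\Delta+U$ on all other stability levels. The proof looks at a single cluster, uses no classification of isoperimetric shapes, and does not need $3U-2\Delta$ to be small. We also recover the asymptotics of the transition time and the list of subcritical and supercritical hexagons. Finally, we show that their set of critical configurations has to be enlarged in order to be a gate, and we prove a corrected statement.

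\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 60J10; 60K35; 82C20; 82C26
\end{abstract}

\section{Introduction}

A supersaturated gas at low temperature can stay in the vapor phase for a very long time, and condenses only when a fluctuation produces a large enough droplet. This is the basic example of \emph{metastability}. A mathematical description has to identify the states that trap the system, the time it takes to leave them, and the configurations crossed on the way. For Metropolis dynamics in finite volume, both the pathwise approach \cite{MNOS,OV} and the potential theoretic approach \cite{BH} reduce these questions to a study of the energy landscape. That study tends to be long for conservative dynamics, since every particle must be carried from the boundary to the place where it is needed. See \cite{HOS,BHN} for the square lattice and \cite{J} for a survey.

This paper concerns Kawasaki dynamics on the hexagonal lattice. The model was analyzed by Baldassarri and Jacquier \cite{BJ}, after the work of Apollonio, Jacquier, Nardi and Troiani \cite{AJNT} on Glauber dynamics. The main result \cite[Theorem 2.2]{BJ} identifies the metastable state, the stable state and the exact barrier between them.

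Our goal is a simpler proof of that result, which is Theorem \ref{thm:main} below. The same argument gives the asymptotics of the transition time (Theorem \ref{thm:time}) and the recurrence property with the constant $\Delta+U$ of \cite{BJ} (Theorem \ref{thm:rec}). The standing assumption $3U-2\Delta\ll U$ of \cite{BJ} is not needed. We also treat the two remaining results of that paper. Theorem \ref{thm:subsup} is their description of subcritical and supercritical hexagons. Theorem \ref{thm:gate} gives a gate for the transition. This gate is larger and less explicit than the set proposed in \cite[Theorem 2.5]{BJ}, but Remark \ref{rem:gate} exhibits an optimal path that avoids the smaller set.

\subsection{Comparison with the earlier proof}

The proof in \cite{BJ} is the only one we know of. Its longest part bounds the stability levels. It treats separately three kinds of angles, interacting clusters, several kinds of holes, and six families of configurations made of hexagons. We work instead with one cluster that can be reached from the boundary. A particle can be added next to such a cluster, even inside a hole, without exceeding the final energy by more than $2U$ (Lemma \ref{lem:vacancy}). This one estimate disposes of holes, reflex angles and nearby clusters together, and shows that the cluster may be assumed convex. A linear relation between its side lengths then leaves three cases, including those in which it rests against the boundary.

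For the lower bound on the barrier, \cite{BJ} follows an optimal path through several particle numbers and relies on the description of the polyiamonds of minimal perimeter in \cite{AJNT}. We use a single particle number, the inequality $\text{perimeter}^2\ge6\cdot\text{area}$, and parity. For the upper bound we keep the reference path of \cite{BJ}, and locate its maximum from the sign of one linear expression.

Several ingredients are not ours. Bars, quasi-regular hexagons, and the idea of lowering the energy by filling a reflex angle or by adding or removing a bar come from \cite{AJNT,BJ}. The motion of a vacancy through a cluster appears in \cite[Remark 2.6 and Section 4.3]{BJ}. Bounding a barrier by the least energy at a fixed particle number is standard, see for instance \cite{BHN}. The isoperimetric inequality goes back to Harary and Harborth \cite{HH}, and the short proof we include counts rows as Gru{\ss}ien does in \cite{G}.

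\subsection{Outline of the paper}

Section \ref{sec:model} contains the model and the statements. In Section \ref{sec:barrier} we compute the barrier. In Section \ref{sec:rec} we bound the other stability levels and deduce the theorems. The proof of Theorem \ref{thm:main} consists of Sections \ref{sec:geom}--\ref{sec:lower} and \ref{sec:local}--\ref{sec:mainproof}. Section \ref{sec:gate} is needed only for the gate.

\section{Model and results}\label{sec:model}

\subsection{Definition of the model}

We identify the \emph{sites} of the hexagonal lattice with the unit triangles of the dual triangular lattice. Two sites are \emph{neighbors} if they share an edge. A \emph{chain} is a sequence of distinct sites in which consecutive sites are neighbors, and connectedness of sets of sites refers to chains.

Let $E(r)$ be the regular hexagon of side $r$ centered at the origin, which has $6r^2$ sites. Put $\Lm:=E(L)$, let $\bdy$ be the set of sites outside $\Lm$ with a neighbor in $\Lm$, and put $\Lambda:=\Lm\cup\bdy$. Each site of $\bdy$ has exactly one neighbor in $\Lambda$.

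A configuration is a set $\eta\subseteq\Lambda$ of occupied sites, or \emph{particles}, and $\cX$ is the set of all configurations. All other sites of the lattice are \emph{empty}. The empty hexagon is the configuration $\emptyset$ and the full hexagon is the configuration $\Lm$. We write $\eta+x$ for $\eta\cup\{x\}$ and $\eta-x$ for $\eta\setminus\{x\}$. The Hamiltonian is
\begin{equation}
H(\eta):=\Delta|\eta|-U\,b(\eta\cap\Lm),
\end{equation}
where $b(A)$ is the number of \emph{bonds} of $A$, that is, of unordered pairs of neighbors in $A$. A particle is \emph{free} if it lies in $\bdy$ or has no occupied neighbor in $\Lm$.

\subsection{Local Kawasaki dynamics}

There are three kinds of moves: a particle jumps to an empty neighbor in $\Lambda$, a particle is created at an empty site of $\bdy$, or a particle in $\bdy$ is annihilated. The dynamics is the discrete time Markov chain with
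\[
P(\eta,\eta')=N^{-1}e^{-\beta\max\{H(\eta')-H(\eta),\,0\}}
\]
whenever a move turns $\eta$ into $\eta'$, and which stays at $\eta$ with the remaining probability. Here $\beta$ is the inverse temperature and $N$ is the number of ordered pairs of neighbors with at least one member in $\Lambda$.

\subsection{Metastability: the static picture}

We assume $U<\Delta<\frac32U$ and put
\[
\eps:=3U-2\Delta\in(0,U),\qquad \kappa:=3\Delta-2U=\Delta+U-\eps .
\]
The \emph{perimeter} $p(A)$ of a finite set of sites is the number of edges separating $A$ from its complement. Counting the edges of the triangles of $A$ gives $3|A|=2b(A)+p(A)$. Hence $p(A)$ and $|A|$ have the same parity, and
\begin{equation}\label{eq:energy}
H(\eta)\ge\tfrac12\big(U p(\eta)-\eps|\eta|\big),
\end{equation}
with equality if and only if no particle in $\bdy$ has an occupied neighbor. In particular
\begin{equation}\label{eq:hex}
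H(E(r))=3r(U-\eps r),
\end{equation}
so the full hexagon has lower energy than the empty one exactly when $L>U/\eps$.

\subsection{Model-independent definitions and results}\label{sec:general}

A \emph{path} is a sequence of configurations linked by moves, and its \emph{height} is the largest energy along it. The \emph{communication height} $\Phi(\eta,\eta')$ is the least height of a path from $\eta$ to $\eta'$. It is symmetric and satisfies $\Phi(\eta,\eta'')\le\max\{\Phi(\eta,\eta'),\Phi(\eta',\eta'')\}$. The \emph{stability level} of $\eta$ is
\[
V_\eta:=\min\{\Phi(\eta,\eta'):H(\eta')<H(\eta)\}-H(\eta),
\]
with $V_\eta=\infty$ for a global minimum of $H$. We put $\cX_V:=\{\eta:V_\eta>V\}$. The set $\cX^s$ of \emph{stable states} consists of the global minima. The largest stability level outside $\cX^s$ is denoted by $\Gamma_m$, and the set $\cX^m$ of \emph{metastable states} consists of the configurations that attain it.

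A path from $\eta$ to $\eta'$ is \emph{optimal} if its height is $\Phi(\eta,\eta')$. A \emph{saddle} is a configuration of energy $\Phi(\eta,\eta')$ on an optimal path, and a \emph{gate} is a set of saddles that meets every optimal path. We write $\tau_{\mathcal A}$ for the first hitting time of $\mathcal A$. A function $f(\beta)$ is \emph{superexponentially small} (SES) if $\beta^{-1}\log f(\beta)\to-\infty$. All limits are taken as $\beta\to\infty$.

The following facts hold for every irreducible Metropolis chain on a finite set. They are not used in the proof of Theorem \ref{thm:main}.
\begin{itemize}
\item[(F1)] For $V,\gamma>0$, the function $\sup_\eta\PP_\eta(\tau_{\cX_V}>e^{\beta(V+\gamma)})$ is SES \cite[Theorem 3.1]{MNOS}.
\item[(F2)] Suppose that $\cX^m=\{\xi\}$, $\cX^s=\{\xi'\}$ and $\cX_V=\{\xi,\xi'\}$ for some $V<\Gamma_m$. Then \eqref{eq:time1} and \eqref{eq:time2} below hold with $\xi,\xi',\Gamma_m$ in place of $\emptyset,\Lm,\Gamma$ \cite[Theorems 4.1, 4.9 and 4.15]{MNOS}.
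\item[(F3)] If $\Phi(\eta,\xi)<\Phi(\eta,\xi')$, then $\PP_\eta(\tau_\xi<\tau_{\xi'})\to1$. This is the fact that a cycle is visited entirely before it is left \cite[Theorem 6.23]{OV}.
\end{itemize}

\subsection{Main results}

Let $r^*$ and $\delta$ be the integer and fractional parts of $(\Delta-U)/\eps$, and put $s:=r^*+1$. Thus
\begin{equation}\label{eq:param}
\Delta-U=(s-1+\delta)\eps,\qquad U=(2s-1+2\delta)\eps .
\end{equation}
As in \cite{BJ}, we exclude $\delta=0$ and $\delta=\frac12$. We assume throughout that $L>U/\eps$. By \eqref{eq:param}, this follows from the hypothesis $L>2r^*+3$ of \cite{BJ}, and it implies $L>s$. Define
\begin{equation}\label{eq:Gamma}
q:=\begin{cases}6s-1&\text{if }\delta<\frac12,\\ 6s+1&\text{if }\delta>\frac12,\end{cases}
\qquad A^*:=\frac{q^2+11}{6},\qquad \Gamma:=A^*\Delta-\frac{(q-1)^2}{4}\,U .
\end{equation}
Explicitly,
\[
\begin{array}{lll}
A^*=6(r^*)^2+10r^*+6, & \Gamma=A^*\Delta-(3r^*+2)^2U & \text{if }\delta<\frac12,\\[3pt]
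A^*=6(r^*+1)^2+2(r^*+1)+2,\quad & \Gamma=A^*\Delta-9(r^*+1)^2U\quad & \text{if }\delta>\frac12 .
\end{array}
\]
These are the critical area and the barrier $\Gamma^{\text{K-Hex}}$ of \cite{BJ}.

\begin{theorem}[Identification of the metastable state]\label{thm:main}
We have $\cX^m=\{\emptyset\}$, $\cX^s=\{\Lm\}$ and $\Gamma_m=\Phi(\emptyset,\Lm)=\Gamma$.
\end{theorem}

\begin{theorem}[Transition time]\label{thm:time}
Let $T_\beta:=\inf\{n\ge1:\PP_\emptyset(\tau_{\Lm}\le n)\ge1-e^{-1}\}$. For all $\gamma,t>0$,
\begin{gather}
\PP_\emptyset\big(e^{\beta(\Gamma-\gamma)}<\tau_{\Lm}<e^{\beta(\Gamma+\gamma)}\big)\to1,\qquad \beta^{-1}\log\EE_\emptyset\tau_{\Lm}\to\Gamma,\label{eq:time1}\\
\PP_\emptyset(\tau_{\Lm}>tT_\beta)\to e^{-t},\qquad \EE_\emptyset\tau_{\Lm}/T_\beta\to1.\label{eq:time2}
\end{gather}
\end{theorem}

\begin{theorem}[Recurrence property]\label{thm:rec}
We have $\cX_{\Delta+U}=\{\emptyset,\Lm\}$. For every $\gamma>0$, the function $\sup_\eta\PP_\eta(\tau_{\{\emptyset,\Lm\}}>e^{\beta(\Delta+U+\gamma)})$ is SES.
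\end{theorem}

The last two results involve the \emph{quasi-regular hexagons} $Q_m$ of Section \ref{sec:ref}. The set $Q_{6r+i}$ is $E(r)$ with bars attached to $i$ consecutive sides, and is called $E_{B_i}(r)$ in \cite{BJ}. A \emph{copy} of $Q_m$ is a subset of $\Lm$ congruent to it. Let
\[
\cK:=\{\eta\in\cX:\ |\eta|=A^*-1,\ H(\eta)=\Gamma-\Delta,\ \Phi(\emptyset,\eta)<\Gamma\},
\]
and let $\cK^{fp}$ be the set of configurations obtained by adding a free particle to an element of $\cK$.

\begin{theorem}[Gate for the transition]\label{thm:gate}
The set $\cK^{fp}$ is a gate from $\emptyset$ to $\Lm$, and every optimal path visits a copy of $Q_q$. Each element of $\cK$ is a connected subset of $\Lm$ with perimeter $q+2$ and no holes.
\end{theorem}

\begin{theorem}[Subcritical and supercritical hexagons]\label{thm:subsup}
Let $\eta$ be a copy of $Q_m$. If $m\le q$, then $\PP_\eta(\tau_\emptyset<\tau_{\Lm})\to1$. If $m>q$, then $\PP_\eta(\tau_{\Lm}<\tau_\emptyset)\to1$.
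\end{theorem}

\section{Identification of maximal stability level}\label{sec:barrier}

\subsection{Geometrical definitions}\label{sec:geom}

A \emph{polygon} is a non-empty finite set of sites whose union is convex. Its \emph{ring} is the set of sites outside it that share a vertex with it. Walking around the boundary shows that the ring is connected.

The lines of the triangular lattice cut the plane into \emph{rows}, in three directions. Number the six unit normals to these lines cyclically, modulo $6$. For a polygon $C$, let $h_i\in\mathbb Z$ be the maximum over $C$ of the coordinate along the $i$-th normal, measured in rows. Then $C$ is the intersection of the six corresponding half-planes, and its $i$-th side has length
\begin{equation}\label{eq:sides}
\ell_i=h_{i-1}+h_{i+1}-h_i ,
\end{equation}
where a side of length zero is a corner of angle $\pi/3$. Thus $p(C)=\sum_ih_i$, and $C\subseteq\Lm$ if and only if $h_i\le L$ for all $i$. Moreover,
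\begin{equation}\label{eq:width}
\ell_i+\ell_{i+1}=h_{i-1}+h_{i+2}=\ell_{i+3}+\ell_{i+4}\ge1,
\end{equation}
since $h_{i-1}+h_{i+2}$ is the number of rows that $C$ occupies in one direction.

If $\ell_i=\ell\ge1$, raising $h_i$ by one adds to $C$ a \emph{bar of base $\ell$}. This is a chain $x_1,\dots,x_{2\ell-1}$ in the ring of $C$. Its sites of odd index have one neighbor in $C$, and those of even index have none. Conversely, suppose that $|C|>1$ and that a shortest side of $C$ has length $\ell\ge0$. The two adjacent sides have positive length by \eqref{eq:width}, so the row of $C$ along this side is a bar of base $\ell+1$ on a smaller polygon.

\begin{definition}
Let $\eta\subseteq\Lm$. An empty site is \emph{open} if it lies outside $\Lm$ or is joined to the outside of $\Lm$ by a chain of empty sites. A polygon $C\subseteq\eta$ is a \emph{droplet} of $\eta$ if every site of its ring is open.
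\end{definition}

A particle created in $\bdy$ can walk to any open site $x\in\Lambda$. Wherever it stands, it adds at most $\Delta$ to the energy. Therefore
\begin{equation}\label{eq:open}
\Phi(\eta,\eta+x)\le H(\eta)+\Delta\qquad\text{if $x\in\Lambda$ is open in $\eta$.}
\end{equation}

\subsection{Reference path}\label{sec:ref}

\begin{lemma}\label{lem:bar}
Let $B$ be a bar of base $\ell$ on a polygon $C$, and let $C\cup B$ be a droplet of $\sigma\subseteq\Lm$. Then $C$ is a droplet of $\eta:=\sigma\setminus B$, and
\[
H(\sigma)-H(\eta)=(s+\delta-\ell)\eps,\qquad \Phi(\eta,\sigma)\le H(\eta)+\kappa .
\]
In particular, adding the bar raises the energy if $\ell\le s$ and lowers it if $\ell\ge s+1$.
\end{lemma}

\begin{proof}
Put $\eta_k:=\eta+x_1+\dots+x_k$. The last site of $B$ has a neighbor in the ring of $C\cup B$, so $x_{k+1},\dots,x_{2\ell-1}$ are open in $\eta_k$. For $k=0$ this shows that $C$ is a droplet of $\eta$. When $B$ is filled in order, $x_1$ and the sites of even index bring one bond each, and the others bring two. Hence, for $j\ge0$,
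\begin{equation}\label{eq:partial}
H(\eta_{2j+1})-H(\eta)=\Delta-U-j\eps,\qquad H(\eta_{2j+2})-H(\eta)=2(\Delta-U)-j\eps .
\end{equation}
The first formula with $j=\ell-1$ and \eqref{eq:param} give $H(\sigma)-H(\eta)$. By \eqref{eq:open}, we have $\Phi(\eta,\sigma)\le\max_kH(\eta_k)+\Delta\le H(\eta)+\kappa$.
\end{proof}

For $3\le m\le6L$ write $m=6r+i$ with $0\le i\le5$. Let $Q_m$ be the polygon with $h_1=\dots=h_i=r+1$ and $h_{i+1}=\dots=h_6=r$, and put $Q_2:=\emptyset$. Then $Q_3$ is a single site, $Q_{6r}=E(r)$, and $p(Q_m)=m$ for $m\ge3$. From $Q_3$ on, each step adds a bar. By \eqref{eq:sides}, the steps with $i=0,\dots,5$ have bases
\[
r,\quad r+1,\quad r+1,\quad r+1,\quad r+1,\quad r+2 .
\]
By Lemma \ref{lem:bar}, $H(Q_m)$ increases strictly up to $m=6s-1$. It then changes by $(\delta-1)\eps$ and by $\delta\eps$, and it decreases strictly from $m=6s+1$ on. So \emph{$H(Q_m)$ has its unique maximum at $m=q$}.

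We have $|Q_{6s\pm1}|=6s^2\pm2s-1$. Therefore $Q_q$ has $(q^2-7)/6=A^*-3$ sites and $(3|Q_q|-q)/2=(q-1)^2/4-2$ bonds, which gives
\begin{equation}\label{eq:GammaQ}
\Gamma=H(Q_q)+\kappa .
\end{equation}
Since $H(Q_q)\ge H(Q_3)=\Delta$ and $\kappa>U$, we also get $\Gamma>\Delta+U$.

\begin{proposition}\label{prop:upper}
Let $C$ be a copy of $Q_m$, $m\ge3$, which is a droplet of $\sigma\subseteq\Lm$. Then
\[
\Phi(\sigma\setminus C,\sigma)\le H(\sigma\setminus C)+\kappa+\max_{k<m}H(Q_k).
\]
In particular, $\Phi(\emptyset,\Lm)\le\Gamma$.
\end{proposition}

\begin{proof}
Remove the bars one at a time by Lemma \ref{lem:bar}, and the last site by \eqref{eq:open}, noting that $\Delta<\kappa$. When a copy of $Q_k$ is left, the energy is $H(\sigma\setminus C)+H(Q_k)$. For the last claim take $\sigma=C=Q_{6L}$ and use \eqref{eq:GammaQ}.
\end{proof}

The path from $\emptyset$ to $\Lm$ obtained in this way is the \emph{reference path}.

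\subsection{Lower bound of maximal stability level}\label{sec:lower}

\begin{lemma}\label{lem:iso}
Every finite set $A$ of sites satisfies $p(A)^2\ge6|A|$.
\end{lemma}

\begin{proof}
Area and perimeter add over connected components, so we may assume that $A$ is connected. Let $C$ be the smallest polygon containing $A$. Then $A$ meets each of the $\sum_ih_i=p(C)$ rows occupied by $C$. Each of these rows is crossed by at least two boundary edges of $A$, and each edge of the lattice crosses exactly two rows. Hence $p(A)\ge p(C)$.

The polygon $C$ is an equilateral triangle of some side $T$, with corners of sides $a_1,a_2,a_3\ge0$ cut off. With $a:=a_1+a_2+a_3$ we have $p(C)=3T-a$ and $|C|=T^2-\sum_ia_i^2$, so that
\begin{equation}\label{eq:deficit}
p(C)^2-6|C|=3(T-a)^2+2\sum_{i<j}(a_i-a_j)^2\ge0 .
\end{equation}
Since $|C|\ge|A|$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:lower}
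If $|\eta|=A^*-1$, then $p(\eta)\ge q+2$ and $H(\eta)\ge\Gamma-\Delta$. Consequently, $\Phi(\xi,\xi')\ge\Gamma$ whenever $|\xi|<A^*\le|\xi'|$.
\end{proposition}

\begin{proof}
The number $|\eta|=|Q_q|+2$ is odd, so $p(\eta)$ is odd. Lemma \ref{lem:iso} gives $p(\eta)^2\ge q^2+5$. As $q$ is odd, $p(\eta)\ge q+2$. By \eqref{eq:energy} and \eqref{eq:GammaQ},
\[
H(\eta)\ge H(Q_q)+U-\eps=\Gamma-\Delta .
\]
A path from $\xi$ to $\xi'$ must create a particle in a configuration with $A^*-1$ particles, and this move costs $\Delta$.
\end{proof}

Since $|\Lm|\ge6(s+1)^2\ge A^*$, Propositions \ref{prop:upper} and \ref{prop:lower} give the barrier.

\begin{corollary}\label{cor:barrier}
$\Phi(\emptyset,\Lm)=\Gamma$.
\end{corollary}

\subsection{Structure of the communication level set}\label{sec:gate}

This section proves Theorem \ref{thm:gate} and is not used elsewhere.

\begin{lemma}\label{lem:rigid}
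\begin{itemize}
\item[(i)] If $|\xi|=A^*-3$ and $H(\xi)\le H(Q_q)$, then $\xi$ is a copy of $Q_q$.
\item[(ii)] If $|\eta|=A^*-1$ and $H(\eta)=\Gamma-\Delta$, then $\eta$ is a connected subset of $\Lm$ with perimeter $q+2$, and all its empty sites are open.
\end{itemize}
\end{lemma}

\begin{proof}
We have $6|\xi|=q^2-7>(q-1)^2$ and $6|\eta|=q^2+5$. By \eqref{eq:energy}, Lemma \ref{lem:iso} and Proposition \ref{prop:lower}, it follows that $p(\xi)=q$, that $p(\eta)=q+2$, and that \eqref{eq:energy} is an equality for both. A disconnected set $A$ splits into two non-adjacent parts of perimeter at least $3$, so $6|A|\le(p(A)-3)^2+9$. Since $q\ge5$, this fails for $\xi$ and for $\eta$. Both are therefore connected, and equality in \eqref{eq:energy} places them in $\Lm$.

(i) The smallest polygon $C\supseteq\xi$ satisfies $q^2-7\le6|C|\le p(C)^2\le q^2$. Hence $p(C)=q$, and $C=\xi$ by parity. The left side of \eqref{eq:deficit} is now $7$, so $|T-a|=1$ and the $a_i$ differ by at most one. The side opposite to $a_i$ has length $a_i+T-a$. Thus three alternate sides have sum $(q-3)/2$ and differ by at most one, and each opposite side is longer by one. This determines $\xi$ up to congruence, and $Q_q$ satisfies the same hypotheses.

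(ii) Filling a component of empty sites that are not open would give a larger set with perimeter at most $q-1$, contrary to Lemma \ref{lem:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gate}]
On an optimal path, let $\eta$ be the configuration just before the first one with $A^*$ particles. Let $\xi$ be the last configuration before $\eta$ with $A^*-3$ particles. Both are followed by a creation, so both have energy at most $\Gamma-\Delta=H(Q_q)+U-\eps$. Proposition \ref{prop:lower} gives $H(\eta)=\Gamma-\Delta$. Since $H(\xi)-H(Q_q)\in U\mathbb Z$, Lemma \ref{lem:rigid}(i) shows that $\xi$ is a copy of $Q_q$, and Proposition \ref{prop:upper} gives $\Phi(\emptyset,\xi)<\Gamma$.

After $\xi$ and up to $\eta$ the path has $A^*-2$ or $A^*-1$ particles, so its energies are congruent to $\Gamma-2\Delta$ or $\Gamma-\Delta$ modulo $U$. Neither $\Delta$ nor $2\Delta$ is a multiple of $U$, so these energies are strictly below $\Gamma$. Thus $\eta\in\cK$, and the next configuration is in $\cK^{fp}$.

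Lemma \ref{lem:rigid}(ii) gives the shape of the elements of $\cK$. Together with \eqref{eq:open}, it shows that each element of $\cK^{fp}$ is joined to $\emptyset$ by a path of height $\Gamma$. Going there and back and then following the reference path is optimal, so each such element is a saddle.
\end{proof}

\begin{remark}\label{rem:gate}
In \cite[Theorem 2.5]{BJ} the place of $\cK$ is taken by a subset $\cK_0$. We show that $\cK_0^{fp}$ is not a gate when $s\ge3$. Call a set \emph{special} if it consists of a copy of $Q_q$ and three consecutive sites $x_{2j-1},x_{2j},x_{2j+1}$ of the bar on a longest side. The elements of $\cK_0$ are required to be reachable, along a path without free particles, from certain configurations of the form $\sigma-y$ with $\sigma$ special and $y\in\sigma$. A special set $\sigma$ has $A^*$ sites and perimeter $q+1$, so by Lemma \ref{lem:iso} no site outside $\sigma$ has two neighbors in $\sigma$. Hence every move from $\sigma-y$ produces a free particle, except possibly a jump into $y$. It follows that every element of $\cK_0$ is a special set minus one site.

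Let $x_1,\dots,x_{2s+1}$ be the bar $Q_{q+1}\setminus Q_q$, and put $\sigma:=Q_q+x_1+x_2+x_3$. By \eqref{eq:partial}, $H(\sigma)=\Gamma-2U$, and the reference path reaches $\Gamma$ only between $\sigma-x_3$ and $\sigma$. Let $u,v$ be the two sites of $Q_q$ at one endpoint of the side opposite to the bar, and put $\eta:=\sigma-u-v+x_4$. Replace the part of the reference path between $\sigma-x_3$ and $\sigma+x_4+x_5$ by
\[
\sigma-x_3\ \to\ \sigma-u\ \to\ \sigma-u-v\ \to\ \eta\ \to\ \eta+x_5\ \to\ \eta+x_5+v\ \to\ \sigma+x_4+x_5 .
\]
The values of $H-\Gamma$ at these configurations are
\[
-\Delta,\quad -\Delta,\quad U-2\Delta,\quad -\Delta,\quad -2U,\quad \Delta-3U,\quad 2\Delta-5U .
\]
The first arrow moves a vacancy through $\sigma$, at height at most $\Gamma+U-\Delta$. The other arrows use \eqref{eq:open}. The resulting path is optimal, and it has energy $\Gamma$ only at $\eta$ plus a free particle.

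If $\eta$ belonged to $\cK_0$, then $\eta+x_5$ would be special, because $x_5$ has two neighbors in $\eta$. But the reflex corners of a special set are at distance at most $2$ from each other, whereas $\eta+x_5$ has two reflex corners at least $2s-2\ge4$ rows apart. So this optimal path avoids $\cK_0^{fp}$.
\end{remark}

\section{Recurrence property}\label{sec:rec}

It remains to show that the landscape has no other deep well.

\begin{proposition}\label{prop:rec}
If $\eta\notin\{\emptyset,\Lm\}$, then $V_\eta\le\Delta+U$.
\end{proposition}

We deduce this from three lemmas, which are proved in Section \ref{sec:lemmas}.

\subsection{Reduction to one droplet}\label{sec:local}

A \emph{cluster} of $\eta\subseteq\Lm$ is a connected component of $\eta$. It is \emph{exposed} if one of its sites has an open neighbor. Every non-empty $\eta\subseteq\Lm$ has an exposed cluster, namely the first one met by a chain coming from outside $\Lm$. In the next lemma the site $x$ need not be open.

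\begin{lemma}\label{lem:vacancy}
Let $\eta\subseteq\Lm$, and let $x\in\Lm$ be an empty neighbor of an exposed cluster. Then the cluster of $x$ in $\eta+x$ is exposed, and
\[
\Phi(\eta,\eta+x)\le H(\eta+x)+2U .
\]
\end{lemma}

\begin{lemma}\label{lem:convex}
Let $\eta\ne\emptyset$ and $V_\eta>\Delta+U$. Then $\eta\subseteq\Lm$, and every exposed cluster $C$ is a droplet with $|C|>1$. Moreover, if $B\subseteq\Lm$ is a bar on $C$, then $C\cup B$ is a droplet of $\eta\cup B$.
\end{lemma}

\subsection{Identification of configurations in \texorpdfstring{$\cX_{\Delta+U}$}{X}}

Call the $i$-th side of a polygon $C\subseteq\Lm$ \emph{inner} if $h_i<L$. The bar on an inner side is contained in $\Lm$.

\begin{lemma}\label{lem:three}
Every polygon $C\subsetneq\Lm$ has one of the following properties:
\begin{itemize}
\item[(i)] some side has length at most $s-1$;
\item[(ii)] some inner side has length at least $s+1$;
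\item[(iii)] $C$ is a copy of $E(s)$ with three consecutive inner sides.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Suppose that $V_\eta>\Delta+U$, and take a droplet $C$ as in Lemma \ref{lem:convex}. Since $\eta\ne\Lm$, Lemma \ref{lem:three} applies to $C$.

In case (i), remove the row along a shortest side, which is a bar of base at most $s$. In case (ii), add the bar on the given side, which has base at least $s+1$. By Lemma \ref{lem:bar}, either operation lowers the energy and has height at most $H(\eta)+\kappa<H(\eta)+\Delta+U$.

In case (iii), remove all of $C$. This lowers the energy, since $H(E(s))>0$ by \eqref{eq:hex} and \eqref{eq:param}. By Proposition \ref{prop:upper}, the height is at most
\[
H(\eta)-H(Q_{6s})+\kappa+H(Q_{6s-1})=H(\eta)+\kappa+(1-\delta)\eps<H(\eta)+\Delta+U .
\]
Each case contradicts $V_\eta>\Delta+U$.
\end{proof}

\subsection{Proof of the lemmas}\label{sec:lemmas}

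\begin{proof}[Proof of Lemma \ref{lem:vacancy}]
Put $\sigma:=\eta+x$. Follow a chain from outside $\Lm$ to the given cluster through empty sites of $\eta$, and let $w$ be the first site of $\sigma$ on it. Then $w$ lies in the cluster of $x$ in $\sigma$ and has a neighbor that is open in $\sigma$. So this cluster is exposed.

As $y$ runs along a chain in $\sigma$ from $x$ to $w$, the configurations $\sigma-y$ form a path from $\eta$ to $\sigma-w$. Along it,
\[
H(\sigma-y)\le H(\sigma)+3U-\Delta<H(\sigma)+2U .
\]
The site $w$ has at most two bonds in $\sigma$ and is open in $\sigma-w$. Hence \eqref{eq:open} gives $\Phi(\sigma-w,\sigma)\le H(\sigma-w)+\Delta\le H(\sigma)+2U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Annihilating a particle in $\bdy$ lowers the energy, so $\eta\subseteq\Lm$. We first exclude two patterns.

\smallskip
(a) \emph{No particle $x$ has both an open neighbor and at most one bond.} Otherwise $H(\eta-x)\le H(\eta)+U-\Delta<H(\eta)$, and \eqref{eq:open} applied to $\eta-x$ gives $V_\eta\le U$.

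\smallskip
(b) \emph{There is no chain $c,x,w$ or $c,x,y,w$ with $c\in C$, $w\in\eta$ and $x,y$ empty.} The middle sites of such a chain lie in $\Lambda$ and have two neighbors in $\Lambda$, so they lie in $\Lm$. Fill them in order. For the shorter chain $H(\eta+x)\le H(\eta)+\Delta-2U$. For the longer one
\[
H(\eta+x)\le H(\eta)+\Delta-U,\qquad H(\eta+x+y)\le H(\eta)+2\Delta-3U .
\]
In both cases the final energy is below $H(\eta)$, and by Lemma \ref{lem:vacancy} it is reached at height at most $H(\eta)+(\Delta-U)+2U$. This contradicts $V_\eta>\Delta+U$.

\smallskip
Consider the cycle of six sites around a vertex on the boundary of $C$, and a maximal arc of this cycle contained in $C$. By (b), the three sites after the arc are empty, and so are the three sites before it. Thus the arc has at most three sites, and the rest of the cycle is empty. Hence $C$ shares no vertex with another cluster and is convex near each of its points. Being connected, it is a polygon. Its ring is empty, is connected and contains an open site, so $C$ is a droplet. By (a), $|C|>1$.

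Now let $B\subseteq\Lm$ be a bar on $C$. A vertex of $B$ that is not a vertex of $C$ is the apex of a site $x\in B$ with a neighbor in $C$. Let $x,y,z,t,z',y'$ be the sites around this vertex, in cyclic order. The sites $x,y,y'$ lie in the ring of $C$, so they are open. By (b), $z$ and $z'$ are empty, hence open. By (a), $t$ is then empty. So the ring of $C\cup B$ is empty. By repeated use of Lemma \ref{lem:vacancy}, $C\cup B$ is exposed in $\eta\cup B$, and it is therefore a droplet.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
Suppose that (i) and (ii) fail. Then all sides have length at least $s$, and the inner sides have length exactly $s$. Choose $i$ with $h_i$ minimal. Side $i$ is inner because $C\ne\Lm$, so \eqref{eq:sides} gives $h_{i-1}+h_{i+1}=h_i+s$. By minimality, $h_{i-1}$ and $h_{i+1}$ are at most $s<L$. Hence the sides $i-1,i,i+1$ are inner and have length $s$. By \eqref{eq:width}, $\ell_{i+2}+\ell_{i+3}=\ell_{i+3}+\ell_{i+4}=2s$, so the other three sides have length $s$ too.
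\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

A global minimum has infinite stability level, so by Proposition \ref{prop:rec} it is $\emptyset$ or $\Lm$. By \eqref{eq:hex}, $H(\Lm)<0=H(\emptyset)$. Hence $\cX^s=\{\Lm\}$, and Corollary \ref{cor:barrier} gives $V_\emptyset\le\Phi(\emptyset,\Lm)=\Gamma$.

Let $H(\eta)<0$. Repeated use of Proposition \ref{prop:rec}, starting from $\eta$, gives configurations of decreasing negative energy, and it can stop only at $\Lm$. Thus $\Phi(\eta,\Lm)<\Delta+U<\Gamma$. Since $\Phi(\emptyset,\Lm)=\Gamma$, we must have $\Phi(\emptyset,\eta)\ge\Gamma$. This proves $V_\emptyset=\Gamma$.

Every other configuration outside $\cX^s$ has stability level at most $\Delta+U<\Gamma$. Therefore $\cX^m=\{\emptyset\}$ and $\Gamma_m=\Gamma$. \qed

\subsection{Proof of Theorems \ref{thm:time} and \ref{thm:rec}}

Proposition \ref{prop:rec} and Theorem \ref{thm:main} give $\cX_{\Delta+U}=\{\emptyset,\Lm\}$, with $\Delta+U<\Gamma_m=\Gamma$. Theorem \ref{thm:rec} now follows from (F1), and Theorem \ref{thm:time} from (F2). \qed

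\subsection{Proof of Theorem \ref{thm:subsup}}

If $m\le q$, Propositions \ref{prop:upper} and \ref{prop:lower} give $\Phi(\eta,\emptyset)<\Gamma\le\Phi(\eta,\Lm)$, and (F3) applies.

Let $m>q$. Then $|\eta|\ge|Q_q|+2s+1\ge A^*$, so $\Phi(\eta,\emptyset)\ge\Gamma$. By (F3) it suffices to show that $\Phi(\eta,\Lm)<\Gamma$. Among the polygons $C\subseteq\Lm$ with $\Phi(\eta,C)<\Gamma$, choose one of least energy. Then $H(C)+\kappa\le H(Q_m)+\kappa<\Gamma$, and $|C|\ge A^*$ by Proposition \ref{prop:lower}.

Suppose that $C\ne\Lm$, and apply Lemma \ref{lem:three}. In cases (i) and (ii), removing or adding a bar leads to a polygon of lower energy at height at most $H(C)+\kappa<\Gamma$. In case (iii), the inequality $6s^2\ge A^*$ forces $\delta<\frac12$. Adding bars on two consecutive inner sides then leads to a copy of $Q_{6s+2}$. This changes the energy by $(2\delta-1)\eps<0$, at height at most $H(Q_{6s+1})+\kappa<\Gamma$. Each case contradicts the choice of $C$, so $C=\Lm$. \qed

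\end{document}
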